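\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}

\begin{document}
\title{On the band rank of unknotted closed braids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rank of a braid is the least number of conjugates of Artin generators and their inverses whose product is that braid. Rudolph proved that a knot is ribbon exactly when it is the closure of some $n$-braid of rank $n-1$. We show that this can fail for a prescribed representative of the unknot: for every $n\ge4$ there is an $n$-braid with unknotted closure and rank greater than $n-1$. No such braid exists for $n\le3$. More generally, for all large $n$, every link has $n$-braid representatives of rank at least $6\lfloor n/4\rfloor$, so that the ribbon bound on the rank can be wrong by about $n/2$. The main tool is an exact formula for the rank of certain products of long Dehn twists.
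\end{abstract}

\section{Introduction.}

Let $B_n$ be the braid group, with Artin generators $\sigma_1,\dots,\sigma_{n-1}$. A \emph{band} is a conjugate of $\sigma_1$ or of $\sigma_1^{-1}$. The \emph{rank} $\rk(\beta)$ of $\beta\in B_n$ is the least number of bands with product $\beta$. It is an invariant of conjugacy.

Rank was introduced by Rudolph \cite{Ru} because of its meaning in dimension four. If $\beta$ is a product of $r$ bands, then its closure $\widehat\beta$ bounds a ribbon surface made of $n$ discs and $r$ ribbons. Rudolph proved that, up to isotopy, every oriented ribbon surface arises in this way. Thus, if $\chi_r(\cL)$ is the largest Euler characteristic of a ribbon surface bounded by the link $\cL$, then
\begin{equation}\label{ribbon}
\rk(\beta)\ \ge\ n-\chi_r(\widehat\beta),
\end{equation}
and for every link and every large $n$ some $n$-braid representative attains equality.

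The theorem does not say \emph{which} representatives attain equality. The basic test case is the unknot.

\medskip\noindent
\textbf{Question.} \emph{Is every $n$-braid with unknotted closure a product of $n-1$ bands?}
\medskip

The question belongs to the study of unknotted braids begun by Rudolph and Morton in the early 1980s \cite{Ru,Mo1,Mo2}. We have not traced its first appearance in print, and we know of no earlier answer. The answer is yes for braids that destabilize all the way to the $1$-braid. It is also yes when $n\le3$, and when the exponent sum is $\pm(n-1)$; see Section~\ref{examples}.

The usual lower bounds for the rank come from the permutation, the exponent sum and the slice genus. For an unknotted braid none of them exceeds $n-1$. Further bounds come from annular Khovanov--Lee homology \cite{GLW} and from annular link Floer homology \cite{Ch}. Grigsby \cite{Gr} proposed using such bounds to show that slice knots are not ribbon, and she proved that the Khovanov--Lee bound is at most $n-1$ for every knot of finite concordance order.

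Our first main result answers the question.

\begin{theorem}\label{unknot}
For every $n\ge4$ there is an $n$-braid whose closure is the unknot and whose rank is at least $n+1$.
\end{theorem}

Our second main result shows that the error in (\ref{ribbon}) can grow linearly with $n$, in every link type.

\begin{theorem}\label{links}
Let $\cL$ be an oriented link of braid index $b$, and let $n\ge\max(4,2b-1)$. Then $\cL$ is the closure of an $n$-braid $\beta$ with
$$\rk(\beta)\ \ge\ \max\bigl(n,\ 6\lfloor n/4\rfloor\bigr).$$
\end{theorem}

The braids are explicit, apart from one integer that has to be taken large. For instance, for all large $k$ the $4$-braid
\begin{equation}\label{four}
\sigma_1^{2k+1}\sigma_2^{-1}\sigma_1\,\sigma_2^{4k-1}\,\sigma_3^{-1}\sigma_2\sigma_3^{-2k}\,\sigma_2^{1-4k}
\end{equation}
has unknotted closure and rank exactly $7$.

In Section~\ref{twists} we prove Theorem~\ref{ladder}, a formula for the rank of a product of long twists. In Section~\ref{braids} we construct the braids and deduce Theorems~\ref{unknot} and~\ref{links}. Section~\ref{examples} contains examples, consequences and open questions.

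\subsection{Remarks on the method.}

Our braids contain long full twists, which cancel in two different ways. Some cancel in pairs by rotation of a ball, as in the iterated exchange moves of Birman and Menasco. The remaining pair cancels only after the link has been untangled. A factorization into bands, on the other hand, is a diagram drawn on a disc, and in it the twists must be matched along disjoint arcs. We arrange that the only planar matching cuts the disc into many regions, each of which requires bands of its own.

The braids (\ref{four}) are close relatives of Morton's irreducible unknotted $4$-braid \cite{Mo1} and of the family that Fiedler obtained from it by exchange moves \cite{Fi}. The planar matching is modelled on the cancellation norm of a free group \cite{BGKM}. We find it by following tracks, in the manner of Dunwoody \cite{Du}. The role of a tree is played by annular subsurface projections, in the form developed by Bestvina, Bromberg, Fujiwara and Sisto \cite{BBF,BBFS}.

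\section{Long twists and rank.}\label{twists}

Let $\Sigma$ be a sphere with $2m$ punctures, $m\ge2$, and let $G$ be its orientation-preserving mapping class group. For $g\in G$, let $\|g\|$ be the least number of half twists, of either sign, with product $g$. All positive half twists are conjugate; fix one and call it $\sigma$.

Let $\cC$ be the set of isotopy classes of simple closed curves with $m$ punctures on each side. The group $G$ is transitive on $\cC$, and \emph{any two distinct members of $\cC$ intersect}. Fix $c\in\cC$. Let $T$ be the Dehn twist about $c$, and let $Z$ be the stabilizer of $c$. Every element of $Z$ commutes with $T$.

\begin{theorem}\label{ladder}
Fix $p\ge1$ and $g_0,\dots,g_p,h_1,\dots,h_{p-1}\in G$, and put
$$w_k=g_0\,T^k g_1T^k\cdots g_{p-1}T^k\,g_p\,T^{-k}h_{p-1}T^{-k}\cdots h_1T^{-k}.$$
Then for all sufficiently large $k$,
$$\|w_k\|=\min_{y_1,\dots,y_p\in Z}\Bigl(\|g_0y_1\|+\sum_{i=1}^{p-1}\|y_i^{-1}g_iy_{i+1}h_i\|+\|y_p^{-1}g_p\|\Bigr).$$
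\end{theorem}

We prepare the proof with three lemmas. The first provides a function that measures twisting about $c$.

\begin{lemma}\label{twist}
There are a constant $\theta>0$ and a function $f:G\sqcup(\cC\setminus\{c\})\to\mathbb Z$, with $f(1)=0$, such that the following hold for all $x,x'\in G$.
\begin{enumerate}
\item[(1)] $|f(zx)-f(z)-f(x)|\le\theta$ for $z\in Z$, and $|f(T^j)-j|\le\theta$ for $j\in\mathbb Z$.
\item[(2)] $|f(x)-f(xc)|\le\theta$ if $x\notin Z$.
\item[(3)] The function $g\mapsto|f(g^{-1}x)-f(g^{-1}x')|$ on $G$ is bounded, and it exceeds $\theta$ on only finitely many cosets $gZ$.
\item[(4)] If $g\notin Z$ and $|f(g^{-1}x)-f(g^{-1}c)|>\theta$, then $f(x)=f(gc)$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{twist}]
For $e\in\cC$, let $A_e$ be the arc graph of the annular cover of $\Sigma$ associated with $e$, and let $\pi_e$ be the annular projection \cite[\S2.4]{MM}. Two arcs $a,a'\in A_e$ have an algebraic intersection number $a\cdot a'$, which is preserved by orientation-preserving homeomorphisms. Up to a uniformly bounded error, $|a\cdot a'|$ is the distance in $A_e$, and $a\cdot a''=a\cdot a'+a'\cdot a''$. We choose the sign so that the $j$th power of the twist about $e$ displaces every arc by $j$, again up to a bounded error.

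Fix a finite filling set of curves $\mu$ that contains $c$. Let $\mathcal Y=\cC\sqcup G$, with the left action of $G$. Attach the space $A_e$ to each $e\in\cC$, and a one-point space to each $x\in G$. Put $\pi_e(x)=\pi_e(x\mu)$, and write $d_Y(X,X')$ for the diameter of $\pi_Y(X)\cup\pi_Y(X')$. For some $\theta_0$ the projection axioms hold:
\begin{itemize}
\item each $\pi_Y(X)$ has diameter at most $\theta_0$;
\item for distinct $X,X',Y$, if $d_Y(X,X')>\theta_0$ then $d_X(Y,X')\le\theta_0$;
\item for given $X,X'$, only finitely many $Y$ have $d_Y(X,X')>\theta_0$.
\end{itemize}
For pairwise intersecting curves these are standard; the second is Behrstock's inequality \cite{Be}, and all three are verified in \cite[\S5]{BBF}. They extend to $\mathcal Y$ because $\pi_e(x)$ contains $\pi_e(xc)$ whenever $xc\ne e$.

By \cite[Theorem 4.1]{BBFS}, the functions $d_Y$ can be changed by a uniformly bounded amount, equivariantly, into functions $d'_Y$ with the following exact property. For some $\theta_1$ and all distinct $X,Y,Y'$,
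\begin{equation}\label{exact}
d'_Y(X,Y')>\theta_1\quad\Longrightarrow\quad d'_{Y'}(X,W)=d'_{Y'}(Y,W)\ \text{ for all }W\ne Y'.
\end{equation}
Call $X,X'\in\mathcal Y\setminus\{c\}$ equivalent if $d'_c(X,\cdot)=d'_c(X',\cdot)$. Equivalent elements have uniformly close projections to $A_c$. For each equivalence class choose one arc in the projection of one of its members. Write $a_X$ for the arc chosen for the class of $X$, and put $f(X)=a_1\cdot a_X$.

Then $|f(X)-f(X')|$ agrees with $d_c(X,X')$ up to a bounded error. Take $\theta$ large. Property (1) follows from additivity and invariance of the intersection number. Property (2) holds because $xc\in x\mu$, and (3) follows from the third axiom. The hypothesis of (4) gives $d'_{gc}(x,c)>\theta_1$. By (\ref{exact}), $x$ is then equivalent to $gc$.
\end{proof}

\noindent\textbf{Definition.} A \emph{wall} with \emph{core} $e=gc$ is a function $H(X)=f(g^{-1}X)-t$, where $g\in G$ and $t\in\mathbb R$. It is defined on $G$ and on $\cC\setminus\{e\}$.
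\medskip

The group $G$ acts on walls by translation. Lemma~\ref{twist} gives the following properties, for all $x\in G$.
\begin{itemize}
\item[(W1)] If $H,H'$ have the same core, then the values of $H-H'$ on $G$ lie in an interval of length $2\theta$.
\item[(W2)] If $H,H'$ have different cores $e,e'$, and $|H(x)-H(e')|>\theta$, then $H'(x)=H'(e)$.
\item[(W3)] The difference $H(xT^j)-H(x)$ is within $2\theta$ of $j$ if $xc$ is the core of $H$. Otherwise it is within $2\theta$ of $0$.
\end{itemize}

We now fix the data of Theorem~\ref{ladder} and a number $R$. By Lemma~\ref{twist}(3) we may choose $D>6\theta$ so that
\begin{equation}\label{D}
\frac{D}{D-2\theta}<1+\frac1{4p},\qquad |H(xs)-H(x)|<D
\end{equation}
for every wall $H$, every $x\in G$ and every $s\in\{g_i,h_i,\sigma\}$. Two walls are \emph{close} if $|H-H'|<D$ everywhere on $G$. By (W1), two walls with the same core that are not close differ by at least $D-2\theta$ at every element of $G$.

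Suppose that $w_k=\prod_{j=1}^r u_j\sigma^{\pm1}u_j^{-1}$ with $r\le R$. Let $S$ be an oriented disc with $r$ holes. Divide its outer boundary into $4p$ edges, labelled in order by the factors of $w_k$. Call the edges labelled $T^k$ \emph{positive}, and number them $1,\dots,p$ from the left of the word. Call the edges labelled $T^{-k}$ \emph{negative}, and number them $1,\dots,p$ from the right.

Make the boundary of each hole a single edge labelled $\sigma^{\pm1}$, and join it to the initial vertex by an edge labelled $u_j$. Cutting along these edges gives a polygon whose boundary word is trivial in $G$. Triangulate it by diagonals, and label them so that the product around each triangle is trivial. There are $4p+3r-2$ triangles.

The product of the labels along an edge path depends only on its homotopy class; we call it the \emph{holonomy}. Each vertex $v$ of the universal cover $\widetilde S$ is thereby assigned an element of $G$, namely the holonomy from a base vertex to $v$. Deck transformations act on these elements by left multiplication. We write $H(v)$ for the value of a wall at the element assigned to $v$. Since all vertices lie on the boundary, the triangles of $\widetilde S$ are arranged in a tree.

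A vertex $v$ is \emph{clear} for $H$ if $|H(v)|>D$. The wall \emph{cuts} an edge if both ends are clear and $H$ has opposite signs on them.

For each $i$, choose a lift of the $i$th positive edge, running from $x_i$ to $x_iT^k$. It is cut by each of the $N=\lfloor k/D\rfloor-3$ walls
$$H(X)=f(x_i^{-1}X)-jD,\qquad 2\le j\le k/D-2.$$
Each of these walls determines a \emph{track}, as follows. Start on the chosen edge and enter the adjacent triangle. If its third vertex is not clear, the track \emph{stalls}. Otherwise exactly one other side is cut, and the track crosses that side and continues. It is \emph{complete} when it reaches a boundary edge.

This defines $pN$ tracks. Their images under deck transformations, each with its translated wall, will be called \emph{lifted tracks}. Along any lifted track the negative ends of the edges crossed stay on one side, and this side is the same for all lifted tracks.

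\begin{lemma}\label{tracks}
All but at most $K=18(4p+3R)$ of the $pN$ tracks are complete. A complete track ends on a lift of a negative edge, running from some $x$ to $xT^{-k}$, and $xc$ is the core of its wall. In $S$, at most $N'=k/(D-2\theta)+1$ tracks end on any one negative edge.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{tracks}]
We first claim that \emph{distinct lifted tracks that meet a common edge have walls that are not close}. Close walls have the same sign at every vertex that is clear for both. So if the walls were close, the two tracks would cross the edge in the same direction. Tracing them backwards, they would pass through the same triangles and start on the same boundary edge. Their walls would then differ by a constant multiple of $D$. That multiple must be zero, so the tracks would coincide.

By Lemma~\ref{twist}(3), the walls that cut a given edge have only finitely many cores. By (W1), only finitely many of these walls can be pairwise not close. An infinite track would cross infinitely many lifts of one edge, and its translates would contradict the claim. Hence every track either stalls or is complete.

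Next consider lifted tracks that enter a given triangle $uvz$ through the side $uv$ and stall there. Each of their walls takes three distinct values at $u,v,z$. Suppose that two of these walls, $H$ and $H'$, have different cores $e$ and $e'$.

By (W2), at most one vertex of the triangle satisfies $|H-H(e')|>\theta$. One of $u,v$ does satisfy this, because $|H(u)-H(v)|>2D$; say it is $v$. Then $H'(v)=H'(e)$. By the same argument exactly one vertex satisfies $|H'-H'(e)|>\theta$, and it must be $u$. So $H(u)=H(e')$. It follows that
$$|H(z)-H(u)|\le\theta\qquad\text{and}\qquad|H'(z)-H'(v)|\le\theta.$$
Thus one of the two walls places $z$ near $u$, and the other places $z$ near $v$. No single wall does both, so at most two cores occur.

For each core, the values $H(z)$ lie in $[-D,D]$ and are at least $D-2\theta>2D/3$ apart, so there are at most three of them. Allowing for the three sides of each triangle of $S$, at most $K$ tracks stall.

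By (\ref{D}) and (W3), a boundary edge cut by $H$ runs from some $x$ to $xT^{\pm k}$, where $xc$ is the core of $H$. In the boundary orientation, $H$ increases along the edge where a track starts. It therefore decreases along the edge where the track ends, and that edge is negative.

Finally, translate all tracks that end on a given negative edge of $S$ so that they end on one lift of it, with initial vertex $x$. Their walls have the same core and are pairwise not close. The values $H(x)$ lie in $(0,k)$ by (W3), and they are at least $D-2\theta$ apart. So there are at most $N'$ of them.
\end{proof}

A complete lifted track is a properly embedded arc, which separates $\widetilde S$. Two such arcs are \emph{linked} if each separates the endpoints of the other.

\begin{lemma}\label{unlinked}
Two complete lifted tracks whose endpoints lie on four distinct boundary edges are not linked.
\end{lemma}

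\begin{proof}[Proof of Lemma \ref{unlinked}]
Suppose they are linked, and let $H,H'$ be their walls. The triangles crossed by both tracks form a nonempty path in the tree of triangles. Their union is a polygon $\Pi$, all of whose vertices are clear for both walls. The tracks enter and leave $\Pi$ through four distinct sides. Since they are linked, these sides alternate around $\Pi$. Hence all four combinations of signs of $(H,H')$ occur at vertices of $\Pi$.

If the cores are equal, then $H-H'$ takes a value above $2D$ and a value below $-2D$. This contradicts (W1). If the cores $e,e'$ differ, choose a sign that $H(e')$ does not have. Every vertex of $\Pi$ at which $H$ has this sign satisfies $|H-H(e')|>\theta$. By (W2), $H'$ is constant on those vertices, which is again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ladder}]
Let $R$ be the minimum in the statement. Put $W_p=g_p$ and $W_i=g_iT^kW_{i+1}T^{-k}h_i$, so that $w_k=g_0T^kW_1T^{-k}$. For any $y_1,\dots,y_p\in Z$, the element $y_i^{-1}W_i$ is the product of $y_i^{-1}g_iy_{i+1}h_i$ and a conjugate of $y_{i+1}^{-1}W_{i+1}$. Likewise $w_k$ is the product of $g_0y_1$ and a conjugate of $y_1^{-1}W_1$. Therefore $\|w_k\|\le R$ for every $k$.

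For the reverse inequality, take a factorization of $w_k$ of length $r=\|w_k\|\le R$, and construct $S$ and the tracks. The numbers $D$ and $K$ do not depend on $k$ or on the factorization. By (\ref{D}) we may take $k$ so large that
\begin{equation}\label{large}
N>6K\qquad\text{and}\qquad 2p(N'-N)<N/2.
\end{equation}

Project the complete tracks to $S$. Replace them by geodesics with the same endpoints, for a metric of constant nonpositive curvature with convex boundary. Geodesics that cross have linked lifts. By Lemma~\ref{unlinked}, each of our arcs is simple, and two arcs with endpoints on four distinct edges are disjoint. In particular, if tracks from the positive edges $i<j$ end on the negative edges $i'$ and $j'$, then $i'\le j'$.

We claim that for each $i$ some track joins the $i$th positive edge to the $i$th negative edge. Suppose not. Among the complete tracks from the $i$th positive edge, let $a$ end on negative edges numbered less than $i$, and let $a'$ end on negative edges numbered greater than $i$. Then $a+a'\ge N-K$.

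If $a>0$, all complete tracks from the first $i-1$ positive edges also end on the first $i-1$ negative edges. Lemma~\ref{tracks} then gives $(i-1)N-K+a\le(i-1)N'$. So in any case $a\le K+p(N'-N)$. The same bound holds for $a'$. Hence $N\le3K+2p(N'-N)$, contrary to (\ref{large}).

Choose one such track $\alpha_i$ for each $i$. These arcs are simple and disjoint. Slide the ends of $\alpha_i$ to the initial vertex of its positive edge and the terminal vertex of its negative edge, and let $y_i$ be the holonomy of the resulting path. By Lemma~\ref{tracks}, the two edges at the ends of a lift of $\alpha_i$ determine the same core. Thus $y_i\in Z$.

The arcs cut $S$ into $p+1$ discs with holes. The holonomies around their outer boundaries are
$$g_0y_1,\qquad T^kg_iy_{i+1}h_iT^{-k}y_i^{-1}\quad(1\le i<p),\qquad T^kg_pT^{-k}y_p^{-1}.$$
Each is a product of as many half twists as its region has holes. Since $T$ commutes with $Z$, they are conjugate to the $p+1$ elements in the statement. The regions have $r$ holes altogether, so $R\le r$.
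\end{proof}

For $a,b\in\cC$, let $d(a,b)$ be the least value of $\|g\|$ such that $ga=b$. This is a $G$-invariant metric on $\cC$. For $y,y'\in Z$ we have $\|ygy'\|\ge d(c,ygc)=d(c,gc)$. Theorem~\ref{ladder} therefore gives:

\begin{corollary}\label{corners}
Suppose that $g_i=1$ or $h_i=1$ for each $1\le i<p$. Then for all sufficiently large $k$,
$$\|w_k\|\ \ge\ \sum_{i=0}^p d(c,g_ic)+\sum_{i=1}^{p-1}d(c,h_ic).$$
\end{corollary}

\section{Braids of large rank.}\label{braids}

Fix $n\ge4$, and put $m=\lceil n/2\rceil$ and $q=\lfloor n/4\rfloor$. Then $n=m+2q+\varepsilon$ with $\varepsilon\in\{0,1\}$. Number the strands $1,\dots,m+2q$. If $\varepsilon=1$, place the remaining strand on the left and give it the number $0$. As usual, $\sigma_j$ crosses strands $j$ and $j+1$. We use the following braids.
\begin{itemize}
\item For $0\le j\le2q$, $T_j$ is the full twist on strands $j+1,\dots,j+m$.
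\item $\Delta$ is the half twist on strands $q+1,\dots,q+m$, so that $\Delta^2=T_q$.
\item For $1\le i\le q$, $s_i=\sigma_{i+m-1}^{-1}\cdots\sigma_{i+1}^{-1}\,\sigma_i$.
\item $s_i'=\varphi(s_i)^{-1}$, where $\varphi$ is conjugation by the half twist on strands $1,\dots,m+2q$. Note that $\varphi(T_j)=T_{2q-j}$.
\end{itemize}
Let $x\in B_m$ be any braid, placed on strands $1,\dots,m$. Put $x'=x$ if $\varepsilon=0$, and $x'=\sigma_1\sigma_0\sigma_1^{-1}x$ if $\varepsilon=1$. Define
\begin{equation}\label{beta}
\begin{split}
\beta_k={}&x'\,T_0^{k}\,\bigl(s_1T_1^{2k}\cdots s_qT_q^{2k}\bigr)\,\Delta^{-1}\,\bigl(s_q'T_{q+1}^{2k}\cdots s_2'T_{2q-1}^{2k}\bigr)\,s_1'\\
&\cdot T_{2q}^{-k}\,\bigl(T_{2q-1}^{-2k}\cdots T_{q+1}^{-2k}\bigr)\,\Delta\,\bigl(T_q^{-2k}\cdots T_1^{-2k}\bigr).
\end{split}
\end{equation}
When $q=1$, the second and third bracketed products are empty.

Theorem~\ref{links} will follow from Corollary~\ref{corners} and two further lemmas.

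\begin{lemma}\label{closure}
For every $k$, the closure of $\beta_k$ is isotopic to the closure of $x$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{closure}]
If $\varepsilon=1$, the generator $\sigma_0$ occurs exactly once, and destabilizing removes it. So assume $\varepsilon=0$.

We work with tangles that have $m$ endpoints at the top and $m$ at the bottom. Let $\tau$ be the full twist on $m$ strands. Let $X^*$ be the reflection of the tangle $X$ in a horizontal plane, with orientations reversed; for a braid this is the inverse. We use three observations.

(a) The tangle $\tau^{-j}X\tau^j$ is isotopic to $X$, by rotating $X$ through $j$ full turns about the vertical axis. In the same way, rotating $X$ by half a turn and then conjugating by the half twist gives back $X$.

(b) Add a strand to the right of $X$, follow the result by $\sigma_m^{-1}\cdots\sigma_2^{-1}\sigma_1$, and close the first strand on the left. Call the resulting tangle $F(X)$. Enclose $X$ in a small ball. One arc of $F(X)$ leaves the top left endpoint of $X$, descends on the left, crosses each of the $m$ lower arcs once, and ascends on the right. We may draw it as an outward spiral. The other $2m-1$ arcs run straight outwards. So $F(X)$ consists of $X$ surrounded by a spherical braid on $2m$ radial strands, and this spherical braid does not depend on $X$.

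(c) The closure of $XY^*$ is obtained by gluing a ball containing $X$ to the mirror image of a ball containing $Y$. By (b), in the closure of $F(X)F(Y)^*$ a spherical braid meets its inverse. That closure is therefore isotopic to the closure of $XY^*$.

Now put $P_1=xT_0^ks_1$ and $Q_1=T_0^ks_1$, and for $1\le i<q$ put
$$P_{i+1}=T_i^{-2k}P_iT_i^{2k}s_{i+1},\qquad Q_{i+1}=T_i^{2k}Q_iT_i^{-2k}s_{i+1}.$$
Expanding these words shows that $\beta_k$ is conjugate to
$$\bigl(T_q^{-2k}P_qT_q^{2k}\bigr)\cdot\bigl(\Delta^{-1}\varphi(Q_q)^{-1}\Delta\bigr).$$
The first factor does not involve the last $q$ strands, and the second does not involve the first $q$. Close the first $q$ strands on the left and the last $q$ on the right. By (a), the two factors become the tangles $F^q(x\tau^k)$ and $F^q(\tau^k)^*$. By (c), the closure of $\beta_k$ is the closure of $x\tau^k\tau^{-k}=x$.
\end{proof}

Write $\iota$ for geometric intersection number.

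\begin{lemma}\label{square}
If $a,b\in\cC$ and $\iota(a,b)=4$, then $d(a,b)\ge2$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{square}]
Put $a$ and $b$ in minimal position, and pass to the double cover of the sphere branched over all $2m$ punctures. The preimages $\tilde a$ and $\tilde b$ meet in $8$ points. A bigon among their complementary regions would project to an unpunctured bigon, so they are also in minimal position.

Suppose that a half twist carries $a$ to $b$. It lifts to a Dehn twist $t^{\pm1}$ about a curve $\gamma$. If $a'$ and $a''$ are components of $\tilde a$, equal or not, then $\iota(a',a'')=0$. So by \cite[Proposition 3.4]{FM},
$$\iota(t^{\pm1}a',a'')=\iota(\gamma,a')\,\iota(\gamma,a'').$$
Summing over all pairs of components gives $8=\iota(\gamma,\tilde a)^2$, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{links}]
Since $m\ge b$, we may choose $x\in B_m$ with closure $\cL$. By Lemma~\ref{closure}, each $\beta_k$ represents $\cL$.

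Cap the $n$-punctured disc with a disc, which has one puncture if $n$ is odd and none if $n$ is even. The result is $\Sigma$. We obtain a homomorphism $B_n\to G$ that takes bands to half twists, so $\rk(\beta_k)\ge\|\beta_k\|$. The braid $T_j$ maps to the Dehn twist about the round curve $c_j\in\cC$ that encloses punctures $j+1,\dots,j+m$. We have $\iota(c_{j-1},c_j)=2$.

In (\ref{beta}), split each $T_j^{\pm2k}$ into two factors $T_j^{\pm k}$. Read cyclically, the word now has $p=4q-1$ positive twist factors followed by $p$ negative ones. Write $T_j=t_jTt_j^{-1}$ with $t_jc=c_j$. After a conjugation, $\beta_k$ has the form $w_k$ of Theorem~\ref{ladder}, with $g_i$ and $h_i$ independent of $k$.

A letter $g_i$ or $h_i$ that arises from a subword $T_j^{\pm k}\,u\,T_{j'}^{\pm k}$ equals $t_j^{-1}ut_{j'}$. It contributes $d(c_j,uc_{j'})$ to the sum in Corollary~\ref{corners}. The letters between the two halves of a split twist are trivial. These are the $g_i$ with $i$ even and $0<i<p$, and the $h_i$ with $i$ odd. So Corollary~\ref{corners} applies. The remaining letters are of three kinds.

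\emph{The $2q$ letters $g_1,g_3,\dots,g_p$.} The first $q$ of them contribute $d(c_{i-1},s_ic_i)$, for $1\le i\le q$. Let $\delta=\sigma_{i+m-1}\cdots\sigma_i$, and let $U$ be the full twist on strands $i+1,\dots,i+m-1$. Since
$$T_iU^{-1}=\sigma_{i+m-1}\cdots\sigma_{i+1}\sigma_{i+1}\cdots\sigma_{i+m-1},$$
we have $s_i=T_i^{-1}U\delta$. Also $\delta c_i=c_{i-1}$ and $Uc_{i-1}=c_{i-1}$. Therefore $s_ic_i=T_i^{-1}c_{i-1}$, and
$$\iota(c_{i-1},s_ic_i)=\iota(c_{i-1},c_i)^2=4.$$
By Lemma~\ref{square}, each of these letters contributes at least $2$. As $\Delta$ fixes $c_q$, the other $q$ letters contribute $d(c_{2q-i},s_i'c_{2q-i+1})$. By the symmetry $\varphi$, this equals $d(s_ic_i,c_{i-1})$, which is again at least $2$.

\emph{The $2q-1$ letters $h_2,h_4,\dots,h_{p-1}$.} These contribute $d(c_{j+1},c_j)\ge1$, for $1\le j<2q$.

\emph{The letter $g_0$.} It contributes $d(c_1,x'c_0)$. If $\varepsilon=0$, this is $d(c_1,c_0)\ge1$. If $\varepsilon=1$, then $m\ge3$, and $x'c_0$ encloses the punctures $0,1,3,4,\dots,m$. Exactly $m-2$ of these are enclosed by $c_1$. The two curves thus divide the punctures differently, and the contribution is at least $1$. If $m\ge4$, no single transposition carries one division to the other, and the contribution is at least $2$.

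Adding up, for all large $k$ we get
$$\rk(\beta_k)\ \ge\ 4q+(2q-1)+1=6q.$$
We have $6q\ge n$ for every $n\ge4$ except $n=7$. In that case $\varepsilon=1$ and $m=4$, so the bound improves to $7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unknot}]
Theorem~\ref{links} gives an unknotted $n$-braid of rank at least $n$. Its permutation is an $n$-cycle, so its rank is congruent to $n-1$ modulo $2$.
\end{proof}

\section{Examples, consequences and open questions.}\label{examples}

\subsection{Four strands.}

For $n=4$ and $x=\sigma_1$, the braid $\beta_k$ is (\ref{four}). For large $k$ its rank is at least $6$, and by parity at least $7$. We check that seven bands suffice.

The band $h=\sigma_1\sigma_2\sigma_1^{-1}$ conjugates $\sigma_1$ to $\sigma_2$. So $\sigma_1^j\sigma_2^{-j}=(\sigma_1^jh\sigma_1^{-j})h^{-1}$ has rank at most $2$, and the same holds for $\sigma_2^j\sigma_3^{-j}$. Inserting one band anywhere in a word raises the rank by at most $1$. Now (\ref{four}) is the product of
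$$\sigma_1^{2k+1}\,(\sigma_2^{-1}\sigma_1\sigma_2)\,\sigma_2^{-2k-1}\qquad\text{and a conjugate of}\qquad\sigma_2^{2k}\,\sigma_3^{-1}\sigma_2\,\sigma_3^{-2k}.$$
These have ranks at most $3$ and $4$.

\subsection{Unknotted braids of minimal rank.}

The restriction $n\ge4$ in Theorem~\ref{unknot} is necessary. An unknotted $2$-braid is $\sigma_1^{\pm1}$, and an unknotted $3$-braid is conjugate to one of the braids $\sigma_1^{\pm1}\sigma_2^{\pm1}$ \cite{BM3}.

Known results also settle the extreme exponent sums. Let $\beta\in B_n$ have unknotted closure and exponent sum $n-1$. By \cite{BM5}, it reduces to the $1$-braid by conjugations, exchange moves and destabilizations. The exponent sum forces every destabilization to be positive. An exchange move can be carried out by conjugations, one positive stabilization and one positive destabilization \cite[Lemma 1]{BW}. Orevkov \cite{Or} proved that these moves preserve the property of being a product of positive bands. Hence $\beta$ is a product of $n-1$ positive bands. The case of exponent sum $1-n$ is the mirror image.

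\subsection{Exchange moves and ribbon obstructions.}

The quantity $\rk(\beta)-n$ cannot decrease under destabilization. Apply the reduction of \cite{BM5} to a braid from Theorem~\ref{unknot}. Since $\rk(\beta)-n$ falls to $-1$ along the way, some exchange move must lower it.

\begin{corollary}
Rank is not invariant under exchange moves, even among braids with unknotted closure.
\end{corollary}

Theorem~\ref{links} also bears on the program of \cite{Gr}. Every knot, ribbon or not, has representatives of rank greater than $n-1$. So a lower bound for the rank of one braid can show that a knot is not ribbon only if its behaviour under stabilization is controlled. Moreover, any lower bound that increases by exactly $1$ under stabilization is at most $n-\chi_r(\cL)$ on the $n$-braid representatives of $\cL$. On the braids (\ref{beta}) it falls short of the true rank by at least $n/2$ minus a constant depending on $\cL$.

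\subsection{Open questions.}

Let $\rho(n)$ be the supremum of the ranks of $n$-braids with unknotted closure. We have shown that $\rho(n)=n-1$ exactly when $n\le3$, that $\rho(4)\ge7$, and that $\rho(n)\ge6\lfloor n/4\rfloor$. We do not know whether $\rho(n)$ is finite for any $n\ge4$, and if it is finite, whether it grows linearly. We have not estimated how large $k$ must be in Theorem~\ref{ladder}, so the shortest unknotted $4$-braid of rank greater than $3$ also remains to be found.

\begin{thebibliography}{99}

\bibitem{Be} J. Behrstock, \emph{Asymptotic geometry of the mapping class group and Teichm\"uller space}, Geom. Topol. 10 (2006).

\bibitem{BBF} M. Bestvina, K. Bromberg and K. Fujiwara, \emph{Constructing group actions on quasi-trees and applications to mapping class groups}, Publ. Math. IH\'ES 122 (2015).

\bibitem{BBFS} M. Bestvina, K. Bromberg, K. Fujiwara and A. Sisto, \emph{Acylindrical actions on projection complexes}, Enseign. Math. 65 (2019).

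\bibitem{BM3} J. Birman and W. Menasco, \emph{Studying links via closed braids III: classifying links which are closed 3-braids}, Pacific J. Math. 161 (1993).

\bibitem{BM5} J. Birman and W. Menasco, \emph{Studying links via closed braids V: the unlink}, Trans. Amer. Math. Soc. 329 (1992).

\bibitem{BW} J. Birman and N. Wrinkle, \emph{On transversally simple knots}, J. Differential Geom. 55 (2000).

\bibitem{BGKM} M. Brandenbursky, \'S. Gal, J. K\k{e}dra and M. Marcinkowski, \emph{The cancellation norm and the geometry of bi-invariant word metrics}, Glasgow Math. J. 58 (2016).

\bibitem{Ch} A. Chakraborty, \emph{Invariants of annular links, cobordisms and transverse links from combinatorial link Floer complex}, arXiv:1910.07886.

\bibitem{Du} M. Dunwoody, \emph{The accessibility of finitely presented groups}, Invent. Math. 81 (1985).

\bibitem{FM} B. Farb and D. Margalit, \emph{A Primer on Mapping Class Groups}, Princeton University Press, 2012.

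\bibitem{Fi} T. Fiedler, \emph{A small state sum for knots}, Topology 32 (1993).

\bibitem{Gr} J. E. Grigsby, \emph{On braided, banded surfaces and ribbon obstructions}, arXiv:1801.07158.

\bibitem{GLW} J. E. Grigsby, A. Licata and S. Wehrli, \emph{Annular Khovanov--Lee homology, braids, and cobordisms}, arXiv:1612.05953.

\bibitem{MM} H. Masur and Y. Minsky, \emph{Geometry of the complex of curves II: hierarchical structure}, Geom. Funct. Anal. 10 (2000).

\bibitem{Mo1} H. Morton, \emph{An irreducible 4-string braid with unknotted closure}, Math. Proc. Cambridge Philos. Soc. 93 (1983).

\bibitem{Mo2} H. Morton, \emph{Exchangeable braids}, in: Low-Dimensional Topology, London Math. Soc. Lecture Note Ser. 95 (1985).

\bibitem{Or} S. Orevkov, \emph{Markov moves for quasipositive braids}, C. R. Acad. Sci. Paris S\'er. I Math. 331 (2000).

\bibitem{Ru} L. Rudolph, \emph{Braided surfaces and Seifert ribbons for closed braids}, Comment. Math. Helv. 58 (1983).

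\end{thebibliography}
\end{document}
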